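\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[1]{\langle #1\rangle}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extremals and the Laguerre--P\'olya class]{Extremal positive positive definite functions and the Laguerre--P\'olya class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Choquet's problem of describing the extremal rays of the cone of non-negative, radial, positive definite functions on $\R^d$. We solve it for functions that have a regular tail and only finitely many zeroes, of finite order, inside their support. When there is no such zero, and in particular for log-concave functions, a non-constant function is extremal if and only if its Fourier transform belongs to the Laguerre--P\'olya class. It follows that, among functions with a regular tail, the gaussians are the only extremals that are strictly positive together with their Fourier transform.

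We also show that the extremals covered by the classification generate the whole cone, answer two questions of Jaming, Matolcsi and R\'ev\'esz on products and convolutions, and give an explicit function whose extremality is equivalent to the Riemann hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Functions that are non-negative together with their Fourier transform occur in probability, in analytic number theory and in the linear programming bounds of discrete geometry. P.~L\'evy \cite{Le} drew attention to them in 1967. They form a convex cone, and a problem attributed to G.~Choquet asks for its extremal rays.

We start with some notation. The Fourier transform is normalized by
$$
\widehat f(\xi)=\int_{\R^d}f(x)e^{-i\scal{x,\xi}}\dd x .
$$
We write $\Omega_d^+$ for the cone of continuous radial functions on $\R^d$, $d\geq1$, that are non-negative and positive definite. As in \cite{JMR}, these are called \emph{positive positive definite}. A radial function and its profile are denoted by the same letter, so that $f(x)=f(r)$ when $|x|=r$. For integrable $f$ we put
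\begin{equation}\label{eq:F}
F(z)=\int_{\R^d}f(x)e^{-izx_1}\dd x,
\qquad\text{so that }\widehat f(\xi)=F(|\xi|).
\end{equation}
A non-zero $f\in\Omega_d^+$ is \emph{extremal} if the interval $I(f)=\Omega_d^+\cap(f-\Omega_d^+)$ contains only multiples of $f$.

\medskip

Borisov \cite{Bor} deduced from Hardy's uncertainty principle \cite{Ha} that the gaussians are extremal. He asked whether there are other extremals among the strictly positive functions with strictly positive Fourier transform. The statement that there are none is recorded in \cite{JMR} as Borisov's conjecture. Jaming, Matolcsi and R\'ev\'esz \cite{JMR} found many extremals once zeroes are allowed. Their main theorem says that a compactly supported $f\in\Omega_d^+$ is extremal if $F$ has only real zeroes. They showed by an example that the converse fails, determined the extremal Hermite functions of degree $4$, and asked whether products and convolutions of extremals are extremal. They considered a full classification to be probably impossible, and Choquet's problem is still listed as open in \cite{GR}. The necessary conditions for extremality given in \cite{JMR} concern special families, such as scale mixtures and Hermite functions.

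\medskip

In this paper we give a necessary and sufficient condition. It requires some regularity of $f$ at the end of its support, and no assumption on $\widehat f$. Let $R=\sup\{r: f(r)>0\}\in(0,+\infty]$. We say that $f$ has a \emph{fast tail} if there are $r_0\in(0,R)$ and $a,C>0$ such that
\begin{equation}\label{eq:fast}
f(\rho)\leq Ce^{-a(\rho-r)}f(r)\qquad\text{for }r_0\leq r\leq\rho,
\end{equation}
and a \emph{slow tail} if there are such constants with
\begin{equation}\label{eq:slow}
f(\rho)\leq Ce^{a|\rho-r|}f(r)\qquad\text{for }r,\rho\geq r_0 .
\end{equation}
The tail is \emph{regular} if it is fast or slow. Every log-concave function has a regular tail. So does every function that is non-increasing near $R$, except possibly when $R=+\infty$ and $f(r+1)/f(r)$ has both $0$ and $1$ as limit points.

The answer involves the even functions of the \emph{Laguerre--P\'olya class}. We denote by $\LP$ the set of entire functions
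\begin{equation}\label{eq:LP}
E(z)=c\,e^{-\alpha z^2}\prod_k\Bigl(1-\frac{z^2}{t_k^2}\Bigr),
\qquad c>0,\quad\alpha\geq0,\quad t_k>0,\quad\sum_k t_k^{-2}<\infty,
\end{equation}
where the product may be finite or empty. Our main result (Theorem \ref{th:main}) is the following.
\begin{quote}
\emph{Let $f\in\Omega_d^+$ be non-constant, with a regular tail and no zero in $[0,R)$. Then $f$ is extremal if and only if $f$ is integrable and $F\in\LP$.}
\end{quote}
Thus the extremals of this kind are the densities with the Lee--Yang property of statistical mechanics ({\it see} \cite{Ne}). Theorem \ref{th:tame} extends the classification to functions with finitely many zeroes of finite order. Such an extremal is either a finite sum of Bessel functions, or $F$ is a polynomial times an element of $\LP$. In the second case $F$ has at most as many non-real zeroes as the profile of $f$ has zeroes in $(-R,R)$. In both cases extremality is decided by an explicit finite linear system. These theorems have several consequences.

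--- Borisov's conjecture is true as soon as $f$ or $\widehat f$ has a regular tail.

--- The main theorem of \cite{JMR} has a converse for non-increasing functions.

--- The product of two non-constant log-concave extremals is extremal only when both are gaussians. This leads to complete answers to Questions 1 and 3 of \cite{JMR}.

--- If $\Phi$ is the kernel whose Fourier transform is Riemann's function $\Xi$, then $\Phi*\Phi$ is extremal if and only if the Riemann hypothesis holds.

\noindent We also prove that the extremals to which Theorem \ref{th:tame} applies generate $\Omega_d^+$ as a closed convex cone (Theorem \ref{th:generate}).

\medskip

The sufficiency of the condition $F\in\LP$ is a Phragm\'en--Lindel\"of argument that combines Hardy's method with that of \cite[Theorem 3.2]{JMR}. The main point is the necessity. If $F$ has a non-real zero, one can try to divide by it. However, $F$ need not be entire, and it may be entire of infinite order without any non-real zero. We work instead with the quotients
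$$
\Theta_\sigma(w)=\frac{F(w-2i\sigma)}{F(w)},
$$
which have modulus one on the line $\im w=\sigma$. We show that their Cauchy integrals are Fourier multipliers that send $f$ to functions dominated by $f$. For an extremal without zeroes these integrals must vanish, so $\Theta_\sigma$ is an inner function for all small $\sigma$, and this forces $F\in\LP$.

The link between such quotients and real zeroes is classical \cite{Br,dB}. It was used for the function $\Xi$ by Lagarias \cite{La} and Suzuki \cite{Su}. Other criteria for membership in $\LP$, in terms of auxiliary kernels, are given in \cite{Cs,DX}. To our knowledge, the link with the extremal rays of $\Omega_d^+$ is new.

\medskip

Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:suff} treats functions whose Fourier transform is in $\LP$ up to a polynomial factor, and Section \ref{sec:fast} contains the construction of multipliers. The classification is proved in Section \ref{sec:class} and applied in Section \ref{sec:appl}. Section \ref{sec:hermite} is about Hermite functions, and the last section lists some open questions.

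\section{Preliminaries}\label{sec:prelim}

\subsection{Basic facts}

From now on $f$ is a non-zero element of $\Omega_d^+$, and $C$ is a constant that may change from line to line. By Bochner's theorem, $f(x)=\int e^{i\scal{x,\xi}}\dd\mu_f(\xi)$ for a rotation invariant, bounded, positive measure $\mu_f$. If $f$ is integrable, then $\mathrm d\mu_f=(2\pi)^{-d}\widehat f\dd\xi$. For a bounded Borel function $m:[0,+\infty)\to\C$ we set
$$
m(D)f(x)=\int_{\R^d}m(|\xi|)e^{i\scal{x,\xi}}\dd\mu_f(\xi).
$$
This is a bounded continuous radial function. We use two complex vector spaces $V(f)\subset W(f)$ of functions $g=m(D)f$:

--- $g\in V(f)$ if $|g|\leq Cf$ on $\R^d$ for some $C$;

--- $g\in W(f)$ if $|g(r)|\leq Cf(r)$ for all $r\geq r_1$, for some $C$ and some $r_1\in(0,R)$.

\begin{fact}[The span of an interval]\label{f:span}
$V(f)$ is the complex span of $I(f)$. Hence $f$ is extremal if and only if $\dim V(f)=1$.
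\end{fact}

Indeed, if $g\in I(f)$ then $0\leq g\leq f$ and $0\leq\mu_g\leq\mu_f$, so $\mu_g$ has a bounded radial density with respect to $\mu_f$. Conversely, let $g=m(D)f\in V(f)$. The real and imaginary parts of $g$ correspond to those of $m$, so we may assume that both are real. If $|m|\leq C$ and $|g|\leq Cf$, then $(Cf+g)/(2C)\in I(f)$.

\begin{fact}[Invariance under the Fourier transform]\label{f:fourier}
If $f$ is integrable, then $\widehat f$ is an integrable element of $\Omega_d^+$, and $f$ is extremal if and only if $\widehat f$ is.
\end{fact}

This holds because the Fourier transform maps $I(f)$ bijectively onto $I(\widehat f)$.

\begin{fact}[Regular tails]\label{f:tail}
If $f$ has a regular tail, then $f>0$ on $[r_0,R)$, and $g\in W(f)$ belongs to $V(f)$ if and only if $g=O(f)$ near every zero of $f$ in $[0,R)$.

Suppose that $f$ is non-increasing near $R$. Its tail is fast if $R<+\infty$ or if $\limsup f(r+1)/f(r)<1$. It is slow if $R=+\infty$ and $\liminf f(r+1)/f(r)>0$.
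\end{fact}

For the first part, a zero at $r\geq r_0$ forces $f=0$ on $[r,+\infty)$, and $g/f$ is bounded on compact sets where $f>0$. The second part follows by iterating the bound on $f(r+1)/f(r)$. If $f$ is log-concave, then it is non-increasing, and when $R=+\infty$ the ratio $f(r+1)/f(r)$ is non-increasing too. Hence a non-constant log-concave $f$ has a fast tail. Note also that \eqref{eq:fast} and \eqref{eq:slow} are preserved when $f$ is multiplied by a function bounded above and below by positive constants.

\subsection{Bessel functions and the Helmholtz equation}

Let
$$
j(z)=\Gamma(d/2)(2/z)^{d/2-1}J_{d/2-1}(z)
$$
be the mean value of $e^{-iz\omega_1}$ over the unit sphere. This is an even entire function that changes sign on $\R$; for $d=1$ it is $\cos z$. For $\im w>0$ let
$$
K_w(x)=\frac i4\Bigl(\frac{w}{2\pi|x|}\Bigr)^{d/2-1}H^{(1)}_{d/2-1}(w|x|)
$$
be the integrable fundamental solution of $-\Delta-w^2$, so that $\widehat{K_w}(\xi)=(|\xi|^2-w^2)^{-1}$. For $x\neq0$ it is holomorphic in $w$. Given $\sigma,r_0>0$, the asymptotic expansions of the Bessel and Hankel functions \cite[Chapter VII]{Wa} give
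\begin{equation}\label{eq:bessel}
|j(wr)|\leq C|wr|^{-\frac{d-1}2}e^{r\im w},\qquad
|K_w(r)|\leq C|w|^{\frac{d-3}2}r^{-\frac{d-1}2}e^{-r\im w}
\end{equation}
for $\im w\geq\sigma$ and $r\geq r_0$.

A solution $u$ of $\Delta u+w^2u=0$ in a ball centered at $0$ has mean value $u(0)j(w\rho)$ on each sphere $|y|=\rho$ inside that ball. Therefore, if $|x|=r\neq\rho$, the mean value of $K_w(x-y)$ over $|y|=\rho$ is
\begin{equation}\label{eq:mean}
j\bigl(w\min(r,\rho)\bigr)\,K_w\bigl(\max(r,\rho)\bigr).
\end{equation}
The case $\rho>r$ follows from the case $\rho<r$, since the mean value is symmetric in $r$ and $\rho$.

\subsection{Entire functions}

We use the Phragm\'en--Lindel\"of principle \cite{Lev} in the following form. A function that is holomorphic and of order less than $\pi/\theta$ in a sector of opening $\theta$, and continuous up to the sides, is bounded by its supremum on the sides. We also need two classical facts.

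\begin{fact}\label{f:herglotz}
Let $E$ be an even real entire function with only real zeroes and $E(0)>0$. If $\im(E'/E)\leq0$ in the upper half-plane, then $E\in\LP$.
\end{fact}

Indeed, $-E'/E$ has a Nevanlinna representation. By the Stieltjes inversion formula, its measure is the counting measure of the zeroes $\pm t_k$ of $E$. Thus $\sum t_k^{-2}<\infty$ and, as $E'/E$ is odd, $-E'(z)/E(z)=2\alpha z+\sum 2z/(t_k^2-z^2)$ with $\alpha\geq0$. Integration gives \eqref{eq:LP}.

\begin{fact}[{\cite[Section 7.1]{Lu}}]\label{f:moments}
If $f$ is integrable and $F$ extends to an entire function, then $\int f(x)e^{b|x|}\dd x<\infty$ for every $b$, and \eqref{eq:F} holds for all $z\in\C$.
\end{fact}

\section{Functions of finite defect}\label{sec:suff}

We say that $f$ has \emph{finite defect} if it is integrable and
$$
F=PE,
$$
where $E\in\LP$ and $P$ is an even real polynomial without real zeroes, with $P(0)=1$. The \emph{defect} of $f$ is $\deg P$, the number of non-real zeroes of $F$. For an even polynomial $Q$ with $\deg Q\leq\deg P$ we then put
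$$
g_Q=(Q/P)(D)f,\qquad\text{that is,}\qquad \widehat{g_Q}(\xi)=Q(|\xi|)E(|\xi|).
$$
These functions form a space of dimension $1+\frac12\deg P$, and $g_P=f$.

\begin{lemma}\label{lem:PL}
Let $E\in\LP$, let $n\geq0$, and let $G$ be an entire function such that
$$
|G(u)|\leq C(1+|u|)^n|E(u)|,\qquad |G(u+iv)|\leq C(1+|v|)^nE(iv)
$$
for all real $u,v$. Then $G/E$ is a polynomial of degree at most $n$.
\end{lemma}

\begin{proof}
By the first inequality, $Q=G/E$ is entire and $|Q(u)|\leq C(1+|u|)^n$ on $\R$. Put $\kappa=\alpha+\sum t_k^{-2}$. Then $|E(z)|\leq ce^{\kappa|z|^2}$, so $E$ and $G$ have order at most $2$. By Hadamard's factorization theorem, so does $Q$.

Let $z=u+iv$ with $|u|\leq|v|$. For $t>0$ we have
$$
\Bigl|1-\frac{z^2}{t^2}\Bigr|\geq1+\frac{v^2-u^2}{t^2}\geq\Bigl(1+\frac{v^2}{t^2}\Bigr)e^{-u^2/t^2}.
$$
Hence $|E(z)|\geq E(iv)e^{-\kappa u^2}$, and $|Q(z)|\leq C(1+|z|)^ne^{\kappa u^2}$ in this region.

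For $\varepsilon>0$, consider $Q_\varepsilon(z)=Q(z)e^{i\varepsilon z^2}(z+i)^{-n}$ in the first quadrant. Since $|e^{i\varepsilon z^2}|=e^{-2\varepsilon uv}$, this function is bounded by a constant independent of $\varepsilon$ on the positive real axis and in the sector $v\geq\max(1,\kappa/(2\varepsilon))\,u$. The rest of the quadrant is a sector of opening less than $\pi/2$, so the same bound holds there. Letting $\varepsilon\to0$ gives $|Q(z)|\leq C(1+|z|)^n$ in the first quadrant. The other quadrants are treated by applying this to $Q(-z)$ and $\overline{Q(\pm\bar z)}$. Liouville's theorem concludes the proof.
\end{proof}

\begin{theorem}\label{th:suff}
If $f$ has finite defect, then every element of $W(f)$ is one of the functions $g_Q$. In particular, if $f$ is integrable and $F\in\LP$, then $f$ is extremal.
\end{theorem}

\begin{proof}
Let $g=m(D)f$, with $|g(r)|\leq Cf(r)$ for $r\geq r_1$, where $r_1<R$. By Fact \ref{f:moments}, $G(z)=\int g(x)e^{-izx_1}\dd x$ is an even entire function. On $\R$ we have $|G|\leq\|m\|_\infty F$. Since $f$ has positive mass in each of the half-spaces $\{\pm x_1>r_1\}$, we have $e^{r_1|v|}\leq CF(iv)$. Therefore
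$$
|G(u+iv)|\leq Ce^{r_1|v|}+C\int f(x)e^{vx_1}\dd x\leq CF(iv).
$$
Lemma \ref{lem:PL} gives $G=QE$ with $\deg Q\leq\deg P$, and $Q$ is even. The last statement follows from Fact \ref{f:span}.
\end{proof}

\begin{remark}
If $F\in\LP$, then $f$ remains extremal in the larger cone where functions are not required to be radial. Indeed, let $0\leq g\leq f$ and $0\leq\widehat g\leq\widehat f$. For each unit vector $\omega$, Lemma \ref{lem:PL} shows that $\widehat g(z\omega)/F(z)$ is constant, and its value is $\widehat g(0)/F(0)$.
\end{remark}

\section{Functions with a fast tail}\label{sec:fast}

In this section $f$ satisfies \eqref{eq:fast}. Then $f(r)\leq Ce^{-ar}$, so $F$ is an even holomorphic function in the strip $|\im z|<a$, with $F(\bar z)=\overline{F(z)}$ and $F(0)>0$. For $0<\sigma<a$, let $L_\sigma$ be the line $\im w=\sigma$, oriented from left to right, and let $\Pi_\sigma$ be the half-plane $\im w>\sigma$. The function
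$$
\Theta_\sigma(w)=\frac{F(w-2i\sigma)}{F(w)}
$$
is meromorphic in a strip around $L_\sigma$. On that line $w-2i\sigma=\bar w$, so $\Theta_\sigma$ has modulus $1$ there, and in particular no pole.

Fix an integer $n\geq1$. Let $\mathcal R$ be the span of the functions $(w+i)^{-k}$ with $k\geq d+2n+3$. For $\varphi\in\mathcal R$ we define the Cauchy integral
$$
\mathcal C_{\sigma,\varphi}(z)=\frac1{2\pi i}\int_{L_\sigma}\frac{\varphi(w)\Theta_\sigma(w)}{w-z}\dd w,\qquad\im z<\sigma,
$$
and, for real $t$, the multiplier
\begin{equation}\label{eq:m}
m_{\sigma,\varphi}(t)=\mathcal C_{\sigma,\varphi}(t)+\mathcal C_{\sigma,\varphi}(-t)
=\frac1{\pi i}\int_{L_\sigma}\frac{w\varphi(w)\Theta_\sigma(w)}{w^2-t^2}\dd w .
\end{equation}
Since $|w^2-t^2|\geq\sigma^2$, this is a bounded continuous even function. We denote by $\mathcal M$ the span of all the $m_{\sigma,\varphi}$, for $0<\sigma<a$ and $\varphi\in\mathcal R$.

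\subsection{The multipliers preserve the tail}

\begin{lemma}\label{lem:helm}
For each $\sigma\in(0,a)$ there is a constant $C$ such that
$$
|(K_w*f)(r)-F(w)K_w(r)|\leq Cf(r)\qquad\text{for all }w\in L_\sigma,\ r\geq r_0 .
$$
\end{lemma}

\begin{proof}
We have $F(w)=\int f(y)j(w|y|)\dd y$. By \eqref{eq:mean}, the contributions of the ball $|y|<r$ to the two terms cancel, and the difference equals
$$
\int_{|y|>r}f(y)\bigl[j(wr)K_w(|y|)-K_w(r)j(w|y|)\bigr]\dd y .
$$
By \eqref{eq:bessel} and $|w|\geq\sigma$, the bracket is at most $C(r\rho)^{-(d-1)/2}e^{\sigma(\rho-r)}$ in modulus, where $\rho=|y|$. Using \eqref{eq:fast}, the integral is thus bounded by
$$
C\int_r^{\infty}f(\rho)\Bigl(\frac\rho r\Bigr)^{\frac{d-1}2}e^{\sigma(\rho-r)}\dd\rho
\leq Cf(r)\int_0^{\infty}\Bigl(1+\frac s{r_0}\Bigr)^{\frac{d-1}2}e^{-(a-\sigma)s}\dd s .\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:mult}
For every $m\in\mathcal M$, the function $m(D)f$ belongs to $W(f)$.
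\end{proposition}

\begin{proof}
We may assume that $m=m_{\sigma,\varphi}$. By \eqref{eq:m} and Fubini's theorem,
$$
m(D)f=-\frac1{\pi i}\int_{L_\sigma}w\varphi(w)\Theta_\sigma(w)\,(K_w*f)\dd w .
$$
Let $r\geq r_0$. We have $|\Theta_\sigma|=1$ on $L_\sigma$, and $w\varphi(w)$ is integrable there. By Lemma \ref{lem:helm}, we may therefore replace $(K_w*f)(r)$ by $F(w)K_w(r)$ at the cost of an error $O(f(r))$. The denominator of $\Theta_\sigma$ then cancels, and it remains to estimate
$$
T(r)=\int_{L_\sigma}w\varphi(w)F(w-2i\sigma)K_w(r)\dd w .
$$
Inserting \eqref{eq:F} and using Fubini's theorem again, we get
$$
T(r)=\int_{\R^d}f(y)e^{-2\sigma y_1}\Lambda(r,y_1)\dd y,\qquad
\Lambda(r,s)=\int_{L_\sigma}w\varphi(w)K_w(r)e^{-iws}\dd w .
$$
The integrand of $\Lambda(r,s)$ is holomorphic in $\im w>0$. By \eqref{eq:bessel}, it is bounded by $C|w|^{-2}e^{(s-r)\im w}$ for $\im w\geq\sigma$, with $C$ independent of $r$ and $s$. If $s\leq r$, closing the contour upwards gives $\Lambda(r,s)=0$. If $s>r$, we have $|\Lambda(r,s)|\leq Ce^{\sigma(s-r)}$. Hence, by \eqref{eq:fast},
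\begin{align*}
|T(r)|&\leq C\int_{y_1>r}f(y)e^{-\sigma(y_1+r)}\dd y
\leq Ce^{-2\sigma r}\int_{|y|>r}f(y)\dd y\\
&\leq Ce^{-2\sigma r}(1+r)^{d-1}f(r)\leq Cf(r).\qedhere
\end{align*}
\end{proof}

\subsection{The case of finitely many multipliers}

The first step of the next proof is a form of Kronecker's theorem on Hankel operators of finite rank.

\begin{proposition}\label{prop:finite}
If $\mathcal M$ is finite dimensional, then $f$ has finite defect, $F=PE$, and $\mathcal M$ contains $Q/P$ for every even polynomial $Q$ with $\deg Q<\deg P$.
\end{proposition}

\begin{proof}
\emph{Step 1: continuation of $\Theta_\sigma$.} Fix $\sigma\in(0,a)$. As $\mathcal R$ is infinite dimensional, there is a non-zero $\varphi\in\mathcal R$ with $m_{\sigma,\varphi}=0$. The function $\mathcal C=\mathcal C_{\sigma,\varphi}$ then satisfies $\mathcal C(z)=-\mathcal C(-z)$ on $\R$, so it extends to an odd entire function. It is bounded for $\im z\leq0$ and tends to $0$ at $-i\infty$. By Liouville's theorem, $\mathcal C=0$.

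The Poisson kernel of $\Pi_\sigma$ at a point $z$ is the difference of the Cauchy kernels at $z$ and at its mirror image in $L_\sigma$. Hence the Poisson integral $h$ of $\varphi\Theta_\sigma$ equals its Cauchy integral in $\Pi_\sigma$. So $h$ is bounded and holomorphic in $\Pi_\sigma$, and has continuous boundary values $\varphi\Theta_\sigma$. By the reflection principle, $h/\varphi$ is a meromorphic continuation of $\Theta_\sigma$ to $\Pi_\sigma$. Since $\varphi$ is rational, this continuation has finitely many poles and polynomial growth at infinity. Let $B$ be the finite Blaschke product of $\Pi_\sigma$ whose zeroes are these poles. The Phragm\'en--Lindel\"of principle gives $|B\Theta_\sigma|\leq1$. Thus $\Theta_\sigma$ is bounded near infinity in $\overline{\Pi_\sigma}$.

\smallskip
\emph{Step 2: the poles of all the $\Theta_\sigma$ form a finite set.} For any $\varphi\in\mathcal R$, the residue theorem now shows that $-\mathcal C_{\sigma,\varphi}$ is the sum of the principal parts of $\varphi\Theta_\sigma$ at its poles in $\Pi_\sigma$. By polynomial interpolation in the variable $1/(w+i)$, we can prescribe finitely many Taylor coefficients of $\varphi$ at these points. It follows that $\mathcal M$ contains
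$$
\psi_{p,l}(t)=(t-p)^{-l}+(-t-p)^{-l}
$$
whenever $p\in\Pi_\sigma$ is a pole of $\Theta_\sigma$ of order at least $l\geq1$. The functions $\psi_{p,l}$ with $\im p>0$ are linearly independent. Hence only finitely many points $p$ occur as $\sigma$ ranges over $(0,a)$.

\smallskip
\emph{Step 3: $F$ is entire and has finitely many non-real zeroes.} Fix one $\sigma$. Repeated use of the formula $F(w)=F(w-2i\sigma)/\Theta_\sigma(w)$ continues $F$ meromorphically to the upper half-plane, and thus to $\C$, since $F$ is even. By analytic continuation, $\Theta_\sigma(w)=F(w-2i\sigma)/F(w)$ holds in $\Pi_\sigma$ for every $\sigma\in(0,a)$.

Let $Z$ be the countable set of zeroes and poles of $F$. For all but countably many $\sigma$, the sets $Z$ and $Z+2i\sigma$ are disjoint. For such $\sigma$:

--- if $p$ is a pole of $F$ with $\im p>0$, then $p+2i\sigma$ is a pole of $\Theta_\sigma$;

--- every zero of $F$ in $\Pi_\sigma$ is a pole of $\Theta_\sigma$ of the same order.

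\noindent By Step 2, the first statement shows that $F$ has no pole. Since $\sigma$ may be arbitrarily small, the second one shows that $F$ has finitely many non-real zeroes. Let $P$ be the polynomial with these zeroes, counted with multiplicity, and $P(0)=1$. It is even and real. If $Q$ is even and $\deg Q<\deg P$, the partial fraction expansion of $Q/P$ is a linear combination of the $\psi_{p,l}$, where $p$ is a zero of $F$ of order at least $l$ and $\im p>0$. So $Q/P\in\mathcal M$.

\smallskip
\emph{Step 4: $E=F/P$ belongs to $\LP$.} This is an even real entire function with only real zeroes, and $E(0)>0$. For $\sigma\in(0,a)$, the function
$$
\frac{E(w-2i\sigma)}{E(w)}=\Theta_\sigma(w)\frac{P(w)}{P(w-2i\sigma)}
$$
is holomorphic on $\overline{\Pi_\sigma}$, bounded by Step 1, and of modulus $1$ on $L_\sigma$. Hence $|E(w-2i\sigma)|\leq|E(w)|$ in $\Pi_\sigma$. Letting $\sigma\to0$, we obtain
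$$
-\im\frac{E'}{E}(u+iv)=\frac{\partial}{\partial v}\log|E(u+iv)|\geq0\qquad\text{for }v>0 .
$$
Fact \ref{f:herglotz} gives $E\in\LP$.
\end{proof}

We can now determine $W(f)$.

\begin{theorem}\label{th:W}
Let $f\in\Omega_d^+$ have a fast tail. If $f$ has finite defect, then $W(f)$ is the space of all the $g_Q$, and has dimension $1+\frac12\deg P$. Otherwise, $W(f)\cap C^{2n}(\R^d)$ is infinite dimensional for every $n\geq1$.
\end{theorem}

\begin{proof}
As $F$ is analytic, it is non-zero almost everywhere on $\R$. So, by Proposition \ref{prop:mult}, $m\mapsto m(D)f$ is an injective map from $\mathcal M$ into $W(f)$.

If $f$ has finite defect, Theorem \ref{th:suff} shows that $W(f)$, and hence $\mathcal M$, is finite dimensional. By Proposition \ref{prop:finite}, $W(f)$ contains $g_Q$ when $\deg Q<\deg P$. It also contains $g_P=f$. Together with Theorem \ref{th:suff}, this proves the first statement.

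If $f$ does not have finite defect, then $\mathcal M$ is infinite dimensional by Proposition \ref{prop:finite}. Insert
$$
\frac1{w^2-t^2}=-\sum_{l=1}^{n}\frac{w^{2l-2}}{t^{2l}}+\frac{w^{2n}}{t^{2n}(w^2-t^2)}
$$
in \eqref{eq:m}. Since $w^{2n+1}\varphi(w)$ is integrable on $L_\sigma$, every $m\in\mathcal M$ has an expansion $m(t)=\sum_{1\leq l<n}\beta_lt^{-2l}+O(t^{-2n})$ as $t\to\infty$. The $m$ for which all the $\beta_l$ vanish form a subspace of finite codimension. For these, $|\xi|^{2n}m(|\xi|)$ is bounded, so $m(D)f\in C^{2n}$.
\end{proof}

\section{Classification of the extremals with a regular tail}\label{sec:class}

Slow tails are much easier to handle. We call $f$ a \emph{Bessel sum} if $\mu_f$ is carried by finitely many spheres centered at the origin, that is,
\begin{equation}\label{eq:sum}
f(r)=\sum_{k=0}^qc_k\,j(\rho_kr),\qquad c_k>0,\quad0\leq\rho_0<\dots<\rho_q .
\end{equation}
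In this case every $m(D)f$ is a linear combination of the $j(\rho_kr)$.

\begin{lemma}\label{lem:slow}
Let $f\in\Omega_d^+$ have a slow tail. If $f$ is a Bessel sum, then $W(f)$ is the span of the $q+1$ functions $j(\rho_kr)$. Otherwise, $W(f)\cap C^\infty(\R^d)$ is infinite dimensional.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial function supported in the unit ball. Then $\chi*f=\widehat\chi(D)f$ is smooth, and \eqref{eq:slow} gives $|\chi*f(r)|\leq Cf(r)$ for $r\geq r_0+1$. So $\chi*f\in W(f)$.

Suppose that the support of $\mu_f$ contains spheres of distinct radii $\rho_0,\dots,\rho_q$. Choose $\chi_0$ as above with $\widehat{\chi_0}(\rho_k)\neq0$ for all $k$, and take $\chi=p(-\Delta)\chi_0$ with $p$ a polynomial. The values $\widehat\chi(\rho_k)=p(\rho_k^2)\widehat{\chi_0}(\rho_k)$ can then be prescribed arbitrarily. As $\widehat\chi$ is continuous, $\chi*f=0$ only if all these values vanish. Hence $W(f)\cap C^\infty$ has dimension at least $q+1$, and both statements follow.
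\end{proof}

\subsection{Functions without zeroes}

\begin{theorem}\label{th:main}
Let $f\in\Omega_d^+$ have a regular tail and no zero in $[0,R)$. Then $f$ is extremal if and only if it is constant, or it is integrable and $F\in\LP$.

Moreover, if the tail is fast, the span of $I(f)$ has dimension $1+\frac12\deg P$ when $f$ has finite defect, and is infinite dimensional otherwise.
\end{theorem}

\begin{proof}
By Fact \ref{f:tail}, $V(f)=W(f)$. The second statement thus follows from Fact \ref{f:span} and Theorem \ref{th:W}. It shows that an extremal with a fast tail has defect $0$, that is, $F\in\LP$.

If $f$ is extremal and has a slow tail, Lemma \ref{lem:slow} gives $f(r)=c_0j(\rho_0r)$. As $j$ changes sign, $\rho_0=0$ and $f$ is constant.

Conversely, a positive constant is extremal because its measure $\mu_f$ is a point mass, and the case $F\in\LP$ is Theorem \ref{th:suff}.
\end{proof}

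\subsection{Functions with finitely many zeroes}

We say that $f$ is \emph{tame} if it has a regular tail and if, at each of its zeroes in $(0,R)$, it is $C^\infty$ in a neighborhood and vanishes to finite order. These zeroes are then isolated and lie in $(0,r_0)$, so there are finitely many. We denote them by $s_l$, their orders by $n_l$, and we put $N=\sum n_l$. For a radial function $g$ that is smooth enough near the $s_l$, consider the $N$ linear conditions
\begin{equation}\label{eq:jets}
g^{(k)}(s_l)=0\qquad\text{for all }l\text{ and }0\leq k<n_l .
\end{equation}
By Taylor's formula, they hold if and only if $g=O(f)$ near each $s_l$.

If $f$ has finite defect, the functions $g_Q$ are smooth near the $s_l$. Indeed, $P(D)g_Q=Q(D)f$ in the sense of distributions, and $P(D)$ and $Q(D)$ are polynomials in the Laplacian, so elliptic regularity applies.

\begin{theorem}\label{th:tame}
A tame function $f\in\Omega_d^+$ is extremal if and only if one of the following holds.
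\begin{enumerate}
\item[(i)] $f$ has finite defect, $F=PE$, and the only functions $g_Q$ that satisfy \eqref{eq:jets} are the multiples of $f$.
\item[(ii)] $f$ is a Bessel sum \eqref{eq:sum}, and the only linear combinations of the $j(\rho_kr)$ that satisfy \eqref{eq:jets} are the multiples of $f$.
\end{enumerate}
In case {\rm(i)}, $F$ has at most $2N$ non-real zeroes. In case {\rm(ii)}, $q\leq N$.
\end{theorem}

\begin{proof}
Suppose that (i) holds. By Theorem \ref{th:suff}, each element of $V(f)$ is some $g_Q$. It satisfies \eqref{eq:jets}, so it is a multiple of $f$, and $f$ is extremal. The same argument applies in case (ii).

Conversely, let $f$ be extremal and let $n\geq\max(1,N)$. By Fact \ref{f:tail}, every $g\in W(f)\cap C^{2n}$ that satisfies \eqref{eq:jets} belongs to $V(f)$. Hence $W(f)\cap C^{2n}$ has dimension at most $N+1$. If the tail is fast, Theorem \ref{th:W} shows that $f$ has finite defect and that all the $g_Q$ belong to $W(f)$. Those that satisfy \eqref{eq:jets} are then in $V(f)$, which gives (i). If the tail is slow, Lemma \ref{lem:slow} gives (ii) in the same way.

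Finally, the $N$ conditions \eqref{eq:jets} can cut out a line only in a space of dimension at most $N+1$. So $\frac12\deg P\leq N$ in case (i), and $q\leq N$ in case (ii).
\end{proof}

\begin{example}
The bound $2N$ is attained. Let $d=1$ and $f_1(x)=(x^2-3)^2e^{-x^2/2}$, so that $\widehat{f_1}(\xi)=\sqrt{2\pi}(\xi^4+6)e^{-\xi^2/2}$. The function $f=f_1^n$ belongs to $\Omega_1^+$ and to $\LP$, so it is extremal by Theorem \ref{th:suff} and Fact \ref{f:fourier}; see also \cite[Corollary 4.4]{JMR}. Here $N=2n$. The transform $F$ is strictly positive and is a gaussian times a polynomial of degree $4n$, so it has $4n$ non-real zeroes.

Case (ii) also occurs with $N>0$. For $d\geq2$, the function $j(r)-\min_\R j$ is analytic, tends to a positive limit and has a zero, so it is extremal.
\end{example}

\section{Some important classes of extremals}\label{sec:appl}

\subsection{Strictly positive functions}

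We first prove Borisov's conjecture for functions with a regular tail.

\begin{corollary}\label{cor:gauss}
Let $f\in\Omega_d^+$ be an integrable extremal such that $f>0$ and $\widehat f>0$ on $\R^d$. If $f$ or $\widehat f$ has a regular tail, then $f$ is a gaussian.
\end{corollary}

\begin{proof}
By Fact \ref{f:fourier}, we may assume that $f$ has a regular tail. Theorem \ref{th:main} gives $F\in\LP$. As $F$ has no real zero, $F(z)=ce^{-\alpha z^2}$, and $\alpha>0$ because $\widehat f$ is integrable.
\end{proof}

\subsection{Compactly supported functions}

\begin{corollary}\label{cor:compact}
Let $f\in\Omega_d^+$ have compact support, be positive on $[0,R)$ and be non-increasing near $R$. Then $f$ is extremal if and only if $F$ has only real zeroes.
\end{corollary}

\begin{proof}
The tail is fast, and $F$ is even and of exponential type. By Hadamard's theorem, $F\in\LP$ if and only if its zeroes are real. Apply Theorem \ref{th:main}.
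\end{proof}

The ``if'' part is \cite[Theorem 3.2]{JMR}. The extremal with non-real zeroes constructed in \cite[Proposition 3.4]{JMR} has a double zero in $(0,R)$, and its transform has four non-real zeroes. By Theorem \ref{th:tame}, this is the largest number that one double zero allows.

\subsection{Log-concave functions}

For this class there is no further hypothesis. We use Pr\'ekopa's theorem \cite{Pr} that a convolution of log-concave functions is log-concave.

\begin{corollary}\label{cor:logconcave}
\leavevmode
\begin{enumerate}
\item[(a)] A non-constant log-concave $f\in\Omega_d^+$ is extremal if and only if $F\in\LP$.
\item[(b)] Let $k\neq0$ be a radial, integrable, log-concave function. The profile of $\widehat k$ belongs to $\LP$ if and only if $k*k$ is extremal.
\item[(c)] Let $f,g$ be non-constant log-concave extremals. Then $f*g$ is extremal, while $fg$ is extremal if and only if $f$ and $g$ are both gaussians.
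\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is a case of Theorem \ref{th:main}.

For (b), $f=k*k$ is a log-concave element of $\Omega_d^+$, and $F$ is the square of the profile of $\widehat k$. If that profile is in $\LP$, so is $F$. If $F\in\LP$, then $f$, and hence $k$, has exponential moments of all orders. The profile of $\widehat k$ is then an entire square root of $F$, positive at $0$, so it is in $\LP$. Now apply (a).

For (c), the first claim holds because $\LP$ is closed under products. By (a), $\widehat f$ and $\widehat g$ are positive almost everywhere, so $\widehat{fg}=(2\pi)^{-d}\widehat f*\widehat g$ is strictly positive. If the log-concave function $fg$ is extremal, it is therefore a gaussian, again by (a). By Cram\'er's theorem, a convolution of two probability measures is gaussian only if both factors are. Hence $f$ and $g$ are gaussians. The converse is clear.
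\end{proof}

\begin{example}
Let $d=1$, $p(x)=(1-|x|)_+$, and let $\gamma$ be a gaussian. Both are log-concave extremals. By (c), $p\gamma$ is not extremal. By Fact \ref{f:fourier}, $\widehat p$ and $\widehat\gamma$ are extremal, but $\widehat p*\widehat\gamma$ is not. So both parts of Question 1 of \cite{JMR} have a negative answer.

Again by (c), $p*\gamma$ is extremal. It is log-concave and is not a gaussian, so $\gamma\,(p*\gamma)$ is not extremal. This answers both parts of Question 3 of \cite{JMR}.
\end{example}

\subsection{Riemann's kernel}

Let $\Xi(z)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, where $s=\frac12+iz$. This is an even entire function of order $1$, and $\Xi=\widehat\Phi$ for the even function
$$
\Phi(x)=\sum_{n\geq1}\bigl(4\pi^2n^4e^{9x/2}-6\pi n^2e^{5x/2}\bigr)e^{-\pi n^2e^{2x}}
$$
({\it see} \cite[Section 10.1]{Ti}). All the terms are positive for $x\geq0$. So $\Phi>0$ and $\Phi*\Phi\in\Omega_1^+$.

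\begin{corollary}\label{cor:RH}
Let $\nu\leq\infty$ be the number of non-trivial zeroes of $\zeta$ off the critical line, counted with multiplicity. The span of $I(\Phi*\Phi)$ has dimension $1+\nu$. In particular, $\Phi*\Phi$ is extremal if and only if the Riemann hypothesis holds.
\end{corollary}

\begin{proof}
Let $\Phi_0(x)=\cosh(9x/2)e^{-2\pi\cosh2x}$. The ratio $\Phi/\Phi_0$ is even, positive and continuous, and has a finite positive limit at infinity. Moreover $(\log\Phi_0)''\leq\frac{81}4-8\pi<0$. So $\Phi*\Phi$ lies between two positive multiples of the log-concave function $\Phi_0*\Phi_0$, and has a fast tail. Its transform $\Xi^2$ has $2\nu$ non-real zeroes. By Hadamard's theorem, $\Phi*\Phi$ has finite defect exactly when $\nu<\infty$. Theorem \ref{th:main} concludes the proof.
\end{proof}

We do not propose this as an approach to the Riemann hypothesis. It shows that an effective test for extremality, even for explicit functions, would have to decide questions of that difficulty.

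\section{Hermite functions}\label{sec:hermite}

A \emph{Hermite function} is a function $p(|x|)e^{-\lambda|x|^2}$, with $p$ an even polynomial and $\lambda>0$. Its Fourier transform is a Hermite function whose polynomial $\widetilde p$ has the same degree. A non-zero Hermite function in $\Omega_d^+$ is tame and has finite defect, so Theorem \ref{th:tame}(i) decides its extremality in every degree and dimension. In particular, for an extremal, $p$ and $\widetilde p$ together have at least $\deg p$ real zeroes, counted with multiplicity.

We now show that these extremals are enough to generate the cone. The next lemma restores positivity by adding a small term of high degree, a device used by Lasserre \cite{Las} for sums of squares.

\begin{lemma}\label{lem:cos}
Let $A>0$. For $n\in\{4,8,12,\dots\}$ and $0\leq t\leq A$, there are even polynomials $p_{n,t}$ of degree at most $n$, continuous in $t$, and there are numbers $\delta_n\to0$, such that $p_{n,t}(u)e^{-u^2/2}$ is positive definite on $\R$ and
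$$
|p_{n,t}(u)-\cos tu|\leq\delta_n\ \text{ for }|u|\leq5\sqrt n,\qquad
p_{n,t}(u)\geq\cos tu\ \text{ for }|u|\geq5\sqrt n .
$$
\end{lemma}

\begin{proof}
Define the monic Hermite polynomials by $e^{isu+s^2/2}=\sum_kH_k(u)(is)^k/k!$. The Fourier transform of $(-1)^kH_{2k}(u)e^{-u^2/2}$ is $\sqrt{2\pi}\,\xi^{2k}e^{-\xi^2/2}\geq0$. Put
$$
S_n(t,u)=\sum_{2k<n}(-1)^kH_{2k}(u)\frac{t^{2k}}{(2k)!},\qquad
\eta_n=e^{A^2}\Bigl(\frac{2e^2A}{n}\Bigr)^n,
$$
and $p_{n,t}(u)=e^{-t^2/2}\bigl(S_n(t,u)+\eta_nH_n(u)\bigr)$. Since $4$ divides $n$, the function $p_{n,t}(u)e^{-u^2/2}$ is positive definite.

Let $\varrho=n/(|u|+\sqrt n)\leq\sqrt n$. At distance at most $\varrho$ from $[0,A]$ we have $|e^{isu+s^2/2}|\leq e^{\varrho|u|+A^2+\varrho^2}\leq e^{A^2+2n}$. Taylor's formula and Cauchy's inequalities give
$$
|e^{t^2/2}\cos tu-S_n(t,u)|\leq e^{A^2+2n}\Bigl(\frac A\varrho\Bigr)^n
=\eta_n\Bigl(\frac{|u|+\sqrt n}2\Bigr)^n .
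$$
The zeroes of $H_n$ lie in $[-2\sqrt n,2\sqrt n]$, since they are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$. For $|u|\geq5\sqrt n$ we thus have $H_n(u)\geq(|u|-2\sqrt n)^n\geq((|u|+\sqrt n)/2)^n$, which gives the second inequality. For $|u|\leq5\sqrt n$ we have $|H_n(u)|\leq(7\sqrt n)^n$, which gives the first one with $\delta_n=2\eta_n(7\sqrt n)^n\to0$.
\end{proof}

\begin{theorem}\label{th:generate}
Every $f\in\Omega_d^+$ is a limit, uniformly on compact sets, of finite sums of extremal Hermite functions.
\end{theorem}

\begin{proof}
It is enough to approximate $f(x)e^{-\lambda|x|^2}$ for each $\lambda>0$, and by scaling we may take $\lambda=\frac12$. Let $\varepsilon>0$ and choose $A$ with $\mu_f(\{|\xi|>A\})\leq\varepsilon$. Set
$$
h_n(x)=e^{-|x|^2/2}\Bigl(2\varepsilon+\int_{|\xi|\leq A}p_{n,|\xi|}\bigl(\scal{x,\xi}/|\xi|\bigr)\dd\mu_f(\xi)\Bigr),
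$$
where the integrand is taken to be $1$ at $\xi=0$. This is a radial Hermite function. It is positive definite, because for each $\xi$ the integrand times $e^{-|x|^2/2}$ is the tensor product of a positive definite function of one variable and a gaussian in the others. By Lemma \ref{lem:cos}, the expression in parentheses is at least $f(x)+\varepsilon-\delta_nf(0)$, so $h_n\in\Omega_d^+$ for large $n$. On a given compact set, that expression differs from $f$ by at most $4\varepsilon$ for large $n$.

It remains to decompose $h=h_n$. By Theorem \ref{th:suff}, $V(h)$ is a finite dimensional space of Hermite functions. The closed cone $\Omega_d^+\cap V(h)$ has the compact base $\{g(0)=1\}$, so $h$ is a finite sum of extremals of this cone, by Minkowski's theorem. If $g$ is in this cone, then $I(g)\subset V(h)$. These extremals are therefore extremal in $\Omega_d^+$.
\end{proof}

\begin{remark}
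The approximating functions are bounded by their values at $0$. So an inequality $\int f\dd\tau\geq0$, with $\tau$ a bounded real measure, holds on $\Omega_d^+$ as soon as it holds for the extremal Hermite functions. Inequalities of this type are studied in \cite{GR}.
\end{remark}

\section{Conclusion}

For tame functions, extremality in $\Omega_d^+$ is governed by the Laguerre--P\'olya class and by finitely many linear conditions at the zeroes. By Fact \ref{f:fourier}, the same is true of integrable functions whose Fourier transform is tame. This is not a description of all the extremals. We have proved no necessary condition when the tails of $f$ and $\widehat f$ are both irregular, and we have not treated infinite sets of zeroes. Some questions remain.

\medskip

--- Lemma \ref{lem:helm} uses the exponential factor in \eqref{eq:fast}, and we were unable to replace it by monotonicity alone.

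\medskip
\noindent{\bf Question 1.}\\
{\sl Is every non-increasing extremal either constant or such that $F\in\LP$?}
\medskip

The only case left is the one where $f(r+1)/f(r)$ has both $0$ and $1$ as limit points.

\medskip

--- In Theorem \ref{th:tame}(i), counting zeroes gives a necessary condition, while sufficiency depends on the rank of the system \eqref{eq:jets}.

\medskip
\noindent{\bf Question 2.}\\
{\sl Can a tame function have defect at most $2N$ without being extremal?}
\medskip

--- By the remark following Theorem \ref{th:suff}, Theorem \ref{th:main} also decides which of these radial functions are extremal among all non-negative positive definite functions. Our multipliers have no evident analogue when $f$ itself is not radial.

\medskip
\noindent{\bf Question 3.}\\
{\sl For $d\geq2$, is every non-radial log-concave extremal with a strictly positive Fourier transform a gaussian?}

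\end{document}
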